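\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Liouville property for Lane--Emden type equations]{A necessary and sufficient condition in the Liouville theorem for Lane--Emden type equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<n$ and let $f$ be any positive continuous function on $(0,\infty)$. We prove that $-\Delta_pu=f(u)$ has a positive solution on some complete $n$-manifold with nonnegative Ricci curvature if and only if the Euclidean radial equation has a positive solution on a half-line $[r_0,\infty)$ with zero derivative at $r_0$. A nonflat manifold occurs if and only if one can take $r_0>0$. No growth or monotonicity is required of $f$, and nothing is assumed about $u$ at infinity. In particular, if $tf(t)\le\frac{np}{n-p}\int_0^tf$, then every positive solution is an Aubin--Talenti function on $\R^n$. This contains both the subcritical Liouville theorem and the critical rigidity theorem of He, Sun and Wang.
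\end{abstract}

\maketitle

\section{Introduction}

This paper deals with positive solutions of
\begin{equation}\label{eq:main}
-\Delta_pu=f(u),\qquad \Delta_pu=\Div\left(|\nabla u|^{p-2}\nabla u\right),
\end{equation}
on a complete Riemannian manifold $M^n$ with nonnegative Ricci curvature. Here $1<p<n$ and $f>0$. We write
\[
p^*=\frac{np}{n-p},\qquad p_s=p^*-1,\qquad F(t)=\int_0^tf\in(0,\infty].
\]

The model case is the Lane--Emden equation, where $f(t)=t^\alpha$. Nonexistence of positive solutions below the exponent $p_s$ goes back to Gidas and Spruck \cite{GS} for $p=2$, and to Serrin and Zou \cite{SZ} for general $p$ in $\R^n$. He, Sun and Wang \cite[Theorem 2.1]{HSW} proved it on every complete manifold with $\Ric\ge0$, for all $\alpha<p_s$. They also treated functions $f$ for which $t^{-\alpha}f(t)$ is nonincreasing, under further restrictions on $n$ and $p$ or on the growth of $f$ \cite[Theorems 2.7--2.9]{HSW}.

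That theorem has since been extended in two directions. The first is to more general subcritical $f$. After work of Sun, Wang and Zhang \cite{SWZ}, it was shown by Han, Sun, Wang and Zhang \cite[Theorem 1.1]{HSWZ} that there is no positive solution when $f$ is continuous and
\begin{equation}\label{eq:strict}
tf(t)\le\Lambda F(t)<\infty\quad\text{for all $t>0$, with some }\Lambda<p^*.
\end{equation}

The second direction is the critical case, where $\R^n$ carries the Aubin--Talenti solutions
\begin{equation}\label{eq:bubble}
u(x)=\left(a+b|x-x_0|^{\frac p{p-1}}\right)^{-\frac{n-p}p},\qquad a,b>0 .
\end{equation}
For $p=2$ the Euclidean classification is due to Caffarelli, Gidas and Spruck \cite{CGS}, and Li and Zhang \cite{LZ} allowed any $f$ with $t^{-p_s}f(t)$ nonincreasing. Y.~R.-Y.~Zhang \cite{Zh} obtained the classification in $\R^n$ for all $p$, when $t^{-p_s}f(t)$ is nonincreasing and lies between two positive constants. For $f(t)=t^{p_s}$, He, Sun and Wang \cite{HSW2} proved that a positive solution exists only if $M=\R^n$. Hao and Wang \cite[Theorem 1.5]{HW} reached the endpoint $\Lambda=p^*$ in \eqref{eq:strict} for bounded solutions and nondecreasing $f\in C^2$. For integral conditions on $f$ in the semilinear Euclidean case, see Quittner and Souplet \cite{QS}.

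All of these conditions on $f$ are sufficient ones. They leave the following question.

\smallskip
\emph{For exactly which $f$ does the Liouville theorem hold on all complete $n$-manifolds with nonnegative Ricci curvature?}
\smallskip

\emph{We answer this question for all positive continuous $f$ (Theorem \ref{thm:liouville}). We also determine the $f$ for which a positive solution forces $M$ to be Euclidean (Theorem \ref{thm:rigid}).}
\smallskip

Our method is gradient comparison with one-dimensional models. For eigenfunctions, comparison with radial models that have a Neumann condition at an arbitrary radius is due to Kr\"oger \cite{Kr} and to Bakry and Qian \cite{BQ}. For nonlinear equations see Modica \cite{Mo}, Andrews and Xiong \cite{AX}, and Espinar, Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM}. Hyperbolic models are used in \cite{Sun,HW,HSWZ}.

Three of our auxiliary lemmas have close relatives in these papers. In \cite{HSWZ}, near equality is propagated by the weak Harnack inequality, and the pole is treated through minima over concentric balls. These ideas correspond to Lemmas \ref{lem:prop} and \ref{lem:top} below. The superharmonic function of Lemma \ref{lem:G} appears for the hyperbolic model in \cite[Remark 1.6]{HW}. The main new step is the localization in Section \ref{sec:grad}, which needs no a priori bound on the solution.

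\section{Main results and ideas of proof}

Throughout, $M^n$ is complete, connected and without boundary, $\Ric\ge0$, $1<p<n$, and $f\colon(0,\infty)\to(0,\infty)$ is continuous. We do not treat nonlinearities that vanish or change sign. For $p\ge n$ the manifold is $p$-parabolic, so there is no positive solution for any positive $f$.

\begin{defn}
A \emph{positive weak solution} of \eqref{eq:main} is a function $u\in W^{1,p}_{loc}(M)\cap L^\infty_{loc}(M)$ with $u>0$ a.e.\ and $f(u)\in L^1_{loc}(M)$ that satisfies \eqref{eq:main} in distributions.
\end{defn}

Such a function is $p$-superharmonic, hence locally bounded away from zero. Thus $f(u)$ is locally bounded. By \cite{DiB,To}, $u$ is $C^1$, and it is $W^{2,2}_{loc}$ on $\{\nabla u\ne0\}$. Testing with the constant $1$ shows that $M$ cannot be compact.

For $r_0\ge0$ consider the following problem for $w\in C^1([r_0,\infty))$:
\begin{equation}\label{eq:radial}
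-\left(r^{n-1}|w'|^{p-2}w'\right)'=r^{n-1}f(w),\qquad w>0\ \text{ on }[r_0,\infty),\qquad w'(r_0)=0 .
\end{equation}

\begin{theorem}\label{thm:liouville}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:main} has no positive weak solution on any complete $n$-manifold with $\Ric\ge0$.
\item Problem \eqref{eq:radial} has no solution for any $r_0\ge0$.
\end{enumerate}
\end{theorem}

A solution of \eqref{eq:radial} with $r_0=0$ is a solution of \eqref{eq:main} on $\R^n$. So Theorem \ref{thm:liouville} follows at once from the next result, which concerns the condition
\begin{equation}\label{H}\tag{H}
\text{problem \eqref{eq:radial} has no solution with }r_0>0 .
\end{equation}

\begin{theorem}\label{thm:rigid}\leavevmode
\begin{enumerate}[(a)]
\item Assume \eqref{H}, and let $u$ be a positive weak solution of \eqref{eq:main} on $M$. Then $M$ is isometric to $\R^n$, and $u(x)=w(|x-x_0|)$ for a solution $w$ of \eqref{eq:radial} with $r_0=0$.
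\item If \eqref{H} fails, then \eqref{eq:main} has a bounded positive weak solution on a smooth, complete, nonflat $n$-manifold with nonnegative sectional curvature.
\end{enumerate}
\end{theorem}

The criterion can be checked by ODE arguments. The Pohozaev identity gives the following.

\begin{theorem}\label{thm:poh}
Assume that $tf(t)\le p^*F(t)$ for all $t>0$, and let $u$ be a positive weak solution of \eqref{eq:main}. Then $M$ is isometric to $\R^n$, $u$ has the form \eqref{eq:bubble}, and $f$ is a constant multiple of $t^{p_s}$ on $(0,\max u]$.
\end{theorem}

The hypothesis holds whenever $t^{-p_s}f(t)$ is nonincreasing. Thus Theorem \ref{thm:poh} contains \cite[Theorem 2.1]{HSW}, \cite[Theorem 1.1]{HSW2}, the classification in \cite{Zh}, and the nonexistence under \eqref{eq:strict} when $\Ric\ge0$. None of these results is used in the proof. In contrast with \cite[Theorem 1.5]{HW}, $u$ need not be bounded and $f$ need not be monotone or differentiable.

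The criterion also applies when $f$ satisfies no pointwise upper bound at all.

\begin{cor}\label{cor:pinch}
For each $q\in(0,p^*)$ there is $\eps=\eps(n,p,q)>0$ such that \eqref{eq:main} has no positive weak solution if $t^q\le F(t)\le(1+\eps)t^q$ for all $t>0$.
\end{cor}

The proof of Theorem \ref{thm:rigid}(a) compares $|\nabla u|$ with $\Phi(u)$, where $\Phi(t)$ is the slope of a model solution at height $t$. It rests on two facts. First, under \eqref{H}, if $|\nabla u|\ge\Phi(u)$ somewhere in a bounded component of a superlevel set, then the same holds somewhere on the boundary of that component. Second, if $|\nabla u|\le\Phi(u)$ nearly holds on a large ball, with equality at the center, then a superlevel component containing the center is bounded.

A minimization in the spirit of Ekeland's principle \cite{Ek} combines these facts into a local gradient estimate. The first fact involves no error term, which is why critical nonlinearities can be included. The second needs models whose slope does not degenerate. Euclidean models need not have this property, but we show that \eqref{H} forces it once a little curvature is added at suitable heights.

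Section \ref{sec:basic} introduces the models and proves the facts that do not depend on \eqref{H}. Section \ref{sec:grad} proves the gradient estimate. Section \ref{sec:liou} proves the results stated above.

\section{Basic formulas and inequalities}\label{sec:basic}

Constants $c,C>0$ depend only on $n$ and $p$ unless stated otherwise, and $u$ always denotes a positive weak solution of \eqref{eq:main}. Put
\[
p'=\frac p{p-1},\qquad\beta=\frac{n-p}{p-1},\qquad \bar p=p+\frac p\beta=\frac{(n-1)p}{n-p},\qquad I(t)=\int_0^tf(\tau)\tau^{-\bar p}\,d\tau .
\]

\begin{defn}
A \emph{profile} on an interval $T\subset(0,\infty)$ of \emph{levels} is a pair $(\Phi,r)$ of positive functions on $T$, with $\Phi$ locally Lipschitz, such that
\begin{gather}
\Phi'=\frac{\beta+1}{r}-\frac{f}{(p-1)\Phi^{p-1}}\quad\text{a.e.},\label{eq:P1}\\
r(t_1)-r(t_2)\ge\int_{t_1}^{t_2}\frac{dt}{\Phi}\quad\text{for }t_1<t_2.\label{eq:P2}
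\end{gather}
It has \emph{curvature at most $\eta$} if $r$ is locally Lipschitz and $r'=-(1+\kappa)/\Phi$ with $0\le\kappa\le\eta$. It is \emph{flat} if $\kappa=0$. It is \emph{entire} if $\inf T=0$ and $r\Phi\le\beta t$ for small $t$.
\end{defn}

The flat profiles are the pairs $r=w^{-1}$, $\Phi=|w'|\circ w^{-1}$, where $w$ solves the differential equation in \eqref{eq:radial} and $w'<0$. For a metric $dx^2+\psi(x)^2g_{S^{n-1}}$ with $\psi'>0\ge\psi''$, a decreasing radial solution gives a profile with $r=\psi/\psi'$. An entire profile has $\Phi(0+)=0$. These notions, and \eqref{H}, are preserved when lengths and levels are multiplied by constants and $f$ is rescaled accordingly.

When $F<\infty$, equation \eqref{eq:P1} can be written as
\begin{equation}\label{eq:energy}
\E'=\frac{(n-1)\Phi^{p-1}}r,\qquad\text{where }\E=\frac{\Phi^p}{p'}+F .
\end{equation}
Let $\mu=r^{n-1}\Phi^{p-1}$. For a profile of bounded curvature,
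\begin{equation}\label{eq:flux}
(\log\mu)'=-\frac f{\Phi^p}-\frac{(n-1)\kappa}{r\Phi},\qquad (r\Phi)'=\beta-\kappa-\frac{r\Phi}{p-1}\,\frac f{\Phi^p}.
\end{equation}
In particular $\mu$ is decreasing, that is,
\begin{equation}\label{eq:up}
\Phi(t_2)\le\left(r(t_1)/r(t_2)\right)^{\beta+1}\Phi(t_1)\quad\text{for }t_1\le t_2 .
\end{equation}

A \emph{regular profile with top $m$} is the flat profile of a radial solution with $w(0)=m$ and $w'(0)=0$. Integrating the radial equation, respectively \eqref{eq:energy}, gives as $t\uparrow m$
\begin{equation}\label{eq:tops}
\frac{\Phi(t)^p}{p'f(m)(m-t)}\to
\begin{cases}1/n&\text{for a regular profile with top $m$},\\ 1&\text{for a profile with $\Phi(m-)=0$ and $r(m-)>0$}.\end{cases}
\end{equation}

\begin{lem}\label{lem:bounds}
Let $\Phi,r$ be positive functions on $(0,t_0]$ that satisfy \eqref{eq:P2} and $r\Phi\le\beta t$. Suppose that $\mu$ is nonincreasing, with $(\log\mu)'\le-f\Phi^{-p}$ a.e. Then $tr^\beta$ is nonincreasing, and
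\[
I(t)\le C\left(tr(t)^\beta\right)^{-p/\beta},\qquad F(t)\le t^{\bar p}I(t)\le C\left(t/r(t)\right)^p .
\]
\end{lem}

\begin{proof}
The first claim follows from $r'\le-1/\Phi\le-r/(\beta t)$. Put $A=tr(t)^\beta$. At a level $\tau\le t$,
\[
\Phi^p\tau^{-\bar p}=(r\Phi/\tau)^{\bar p}\mu^{-\frac p{n-p}}=\mu^{p'}(\tau r^\beta)^{-\bar p}.
\]
Since $f\le\Phi^p|\mu'|/\mu$, we obtain
\[
I(t)\le\int_0^\infty\min\left\{\beta^{\bar p}s^{-\frac p{n-p}},\ s^{p'}A^{-\bar p}\right\}\frac{ds}s=CA^{-p/\beta}.\qedhere
\]
\end{proof}

By \eqref{eq:flux}, the lemma applies to every entire profile of bounded curvature. A radial solution that is positive and decreasing on a half-line has an entire profile. Indeed, it is a positive concave function of $r^{-\beta}$, which gives $r|w'|\le\beta w$. It tends to $0$, since otherwise $|w'|^{p-1}$ would grow linearly.

\begin{lem}\label{lem:fast}
There is $C_0$ such that, for $t_0>0$ and $C_0I(t_0)\le\lambda<\infty$, there is an entire flat profile $(\Psi_\lambda,r)$ on $(0,t_0]$ with
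\[
\beta t/2\le r\Psi_\lambda\le\beta t,\qquad c\lambda t^{\bar p}\le\Psi_\lambda^p\le C\lambda t^{\bar p}.
\]
It depends continuously on $\lambda$, and for fixed $\lambda$ it does not depend on $t_0$.
\end{lem}

\begin{proof}
Put $k=\mu^{-p/(n-p)}$ and $z=r\Phi$, so that $\Phi^p=kz^{\bar p}$. By \eqref{eq:flux} it suffices to solve
\[
k(t)=\lambda+\frac p{n-p}\int_0^tfz^{-\bar p},\qquad z(t)=\beta t-\frac1{p-1}\int_0^t\frac{fz^{1-\bar p}}k .
\]
Consider continuous pairs with $\lambda\le k\le2\lambda$ and $\beta t/2\le z\le\beta t$, in the norm $\sup(|k|/\lambda+|z|/t)$. If $I(t_0)/\lambda$ is small, the right-hand sides map this set into itself with Lipschitz constant at most $CI(t_0)/\lambda\le1/2$. The contraction principle gives all the claims.
\end{proof}

We next pass from $u$ to its minima over balls. This is a familiar device for supersolutions; see for instance \cite{AGQ}.

\begin{lem}\label{lem:min}
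Fix $x\in M$ and let $\underline u(R)=\min_{\overline B_R(x)}u$. Then $\underline u$ decreases strictly to $0$. Let $r_x$ be its inverse, and let $\Phi_x(t)$ be the absolute value of the left derivative of $\underline u$ at $r_x(t)$. Then $(\Phi_x,r_x)$ satisfies the hypotheses of Lemma \ref{lem:bounds} on $(0,u(x))$. In particular $I$ and $F$ are finite. Moreover, for each $t<u(x)$ there is a point at distance $r_x(t)$ from $x$ where $u=t$ and $|\nabla u|\ge\Phi_x(t)$.
\end{lem}

\begin{proof}
By the strong minimum principle and $f>0$, the minimum is attained only on the boundary sphere. So $\underline u$ is strictly decreasing. Moving from a minimum point toward $x$ along a minimizing geodesic gives the last claim.

Let $d=d(x,\cdot)$. For $v\in C^2$ with $v'<0$, the Laplacian comparison theorem gives, weakly,
\[
-\Delta_p(v\circ d)\le(\mathcal Lv)\circ d,\qquad\mathcal Lv=R^{1-n}\left(R^{n-1}|v'|^{p-1}\right)' .
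\]
Comparison with $a+bd^{-\beta}$ on annuli shows that $\underline u$ is a concave function of $R^{-\beta}$. Hence $0<R|\underline u'|\le\beta\underline u$, and $\mu=R^{n-1}|\underline u'|^{p-1}$ is nondecreasing in $R$.

Let $\underline u$ be twice differentiable at $R_0$, and suppose that $\mathcal L\underline u<f(\underline u)$ there. Let $v$ be the second order Taylor polynomial minus a small multiple of $(R-R_0)^2$. In a thin annulus we have $v\circ d\le u$, with equality exactly on the compact set $\{d=R_0,\ u=\underline u(R_0)\}$. Near this set $(\mathcal Lv)\circ d<f(u)$. Testing with $(v\circ d-u+\eps)_+$ for small $\eps$ gives a contradiction.

Thus $d\mu/dR\ge R^{n-1}f(\underline u)$ a.e. This is the required inequality for $\log\mu$, and it forces $\underline u\to0$.
\end{proof}

\begin{lem}\label{lem:top}
Let $(\Phi,r)$ be a regular profile with top $m=u(x)$, and let $t_1<m$. If $|\nabla u|\le\Phi(u)$ on $\overline B_{r_x(t_1)}(x)\cap\{u<m\}$, then $\Phi_x=\Phi$ and $r_x=r$ on $[t_1,m)$.
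\end{lem}

\begin{proof}
By Lemma \ref{lem:min}, $\Phi_x\le\Phi$ on $[t_1,m)$. Hence $r_x(t)=\int_t^m d\tau/\Phi_x\ge r(t)$. Integrating the inequality for $\mu$ gives
\[
\frac{\Phi_x(t)^p}{p'}\ge\int_t^m\Big(f-\frac{(n-1)\Phi_x^{p-1}}{r_x}\Big)\ge\int_t^m\Big(f-\frac{(n-1)\Phi^{p-1}}r\Big)=\frac{\Phi(t)^p}{p'} .\qedhere
\]
\end{proof}

We use two forms of the weak Harnack inequality \cite{Tr}. Their proofs need only volume doubling and the Poincar\'e and Sobolev inequalities, so the constants are uniform under $\Ric\ge0$; see \cite{SC} and \cite[Chapter 8]{BB}.

\begin{enumerate}[(W1)]
\item If $v\ge0$ is weakly $p$-superharmonic in $B_{8R}$ and $0<q<n/\beta$, then
\[\Big(\fint_{B_{4R}}v^q\Big)^{1/q}\le C(n,p,q)\inf_{B_R}v.\]
\item Let $\zeta\ge0$ satisfy $\Div(\mathcal A\nabla\zeta+\zeta\mathbf b)\le\Lambda(|\nabla\zeta|+\zeta)$ weakly in $B_1$. Here $\mathcal A$ is measurable and symmetric, $\Lambda^{-1}\le\mathcal A\le\Lambda$, and $|\mathbf b|\le\Lambda$. Then $\fint_{B_{1/2}}\zeta\le C(n,\Lambda)\inf_{B_{1/2}}\zeta$.
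\end{enumerate}

The following standard consequences of (W1) are proved in Appendix \ref{app}.

\begin{lem}\label{lem:harnack}
Let $v\ge0$ be weakly $p$-superharmonic in $B_{8R}$, and let $\iota=\inf_{B_R}v$. Then, for all $s>0$,
\[
\fint_{B_{3R}}|\nabla v|^{p-1}\le C\Big(\frac\iota R\Big)^{p-1},\qquad\frac{|\{v\ge s\}\cap B_R|}{|B_R|}\le C\Big(\frac\iota s\Big)^{n/\beta}.
\]
\end{lem}

Given a profile, we write
\[
\rho=r(u),\qquad\omega=\frac{|\nabla u|}{\Phi(u)}.
\]
Below, $\eta_0=\eta_0(n,p)\le\min\{\beta,1/4\}$ and $\eps_0(N)=\eps_0(n,p,N)\le\eta_0$ are small positive constants. If the curvature is at most $\eta_0$ and $\omega\le1+\eta_0$, then $|\nabla\rho|\le2$.

\begin{lem}\label{lem:G}
Let $(\Phi,r)$ be a profile on $[t_a,t_b]$, and assume one of the following.
\begin{enumerate}[(A)]
\item The curvature is at most $\eta_0$, $\Phi\ge\Phi(t_a)/N$, $0\le\eps\le\eps_0(N)$, and $e=\beta/(2n)$.
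\item The profile is flat and $\eps=e=0$.
\end{enumerate}
Then there is an increasing $G\in C^2([t_a,t_b])$ with $G(t_a)=0$ and
\[
c\left(r/r(t_a)\right)^e r^{-\beta-1}\le|dG/dr|\le r^{-\beta-1}.
\]
The function $G(\min\{u,t_b\})$ is $p$-superharmonic on every open subset of $\{u\ge t_a\}$ on which $\omega\le1+\eps$ wherever $u<t_b$.
\end{lem}

\begin{proof}
Let $X(t)=\int_{t_a}^tf\Phi^{-p}$, and define $G$ by $(G')^{p-1}=\mu(t_a)^{-1}\exp\left((1+\eps)^{-p}X\right)$. Where $u<t_b$,
\[
\Delta_pG(u)=G'(u)^{p-1}f(u)\left((1+\eps)^{-p}\omega^p-1\right)\le0,
\]
and truncation preserves supersolutions.

Put $\ell=\log(r(t_a)/r)$. In case (A), \eqref{eq:flux} gives $X\le(p-1)\log N+(n-1)\ell$ and
\[
0\le-\log\left((G')^{p-1}\mu\right)\le p\eps X+(n-1)\eta_0\ell\le1+(p-1)e\ell,
\]
provided $\eta_0$ and $\eps_0(N)$ are small. In case (B), $(G')^{p-1}\mu=1$. Finally,
\[
|dG/dr|=(1+\kappa)^{-1}\left((G')^{p-1}\mu\right)^{1/(p-1)}r^{-\beta-1}.\qedhere
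\]
\end{proof}

\begin{lem}\label{lem:count}
In the setting of Lemma \ref{lem:G}, let $r(t_a)=20R$ and $r(t_b)=\theta R$, with $\theta\le1/10$. Suppose that
\begin{itemize}
\item $u(x)\ge t_b$;
\item $\omega\le1+\eps$ on $B_{8R}(x)\cap\{t_a\le u<t_b\}$;
\item $r(\min\{u,t_b\})\ge R/K$ at some point of $\overline B_R(x)$.
\end{itemize}
Then every $\theta R$-separated subset of $\{u\ge t_b\}\cap B_{R/2}(x)$ has at most $CK^n\theta^{-ne/\beta}$ points. In particular, there is $\theta_0(K)\in(0,1/K)$ such that, for $\theta\le\theta_0(K)$, the component of $\{u\ge t_b\}$ containing $x$ lies in $B_{R/2}(x)$.
\end{lem}

\begin{proof}
Along paths in $B_{8R}(x)$, the function $r(\min\{u,t_b\})$ is $2$-Lipschitz as long as $u\ge t_a$. It therefore stays below $17R$ in this ball. So $v=G(\min\{u,t_b\})$ is nonnegative and $p$-superharmonic there, and $\inf_{B_R}v\le C(K/R)^\beta$.

Take $J$ separated points. The balls of radius $\theta R/2$ about them are disjoint and lie in $B_R$. By Bishop--Gromov, each has volume at least $c\theta^n|B_R|$. On these balls $v\ge c\theta^{e-\beta}R^{-\beta}$. Lemma \ref{lem:harnack} now gives $J\theta^n\le CK^n\theta^{n-ne/\beta}$.

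For the last claim, note that $ne/\beta\le1/2$, while a connected set joining $x$ to $\partial B_{R/2}(x)$ contains at least $1/(4\theta)$ separated points of $B_{R/2}(x)$.
\end{proof}

The last lemma of this section carries near equality to lower levels. It matters later that $c_0$ does not depend on $N$.

\begin{lem}\label{lem:prop}
There are constants $c_0=c_0(n,p)\in(0,1/4)$ and $C_N=C(n,p,N)\ge1$ with the following property. Let $B=B_\tau(y)$, and let $(\Phi,r)$ be a profile on $u(\overline B)$ of curvature at most $\eps\le\eps_0(N)$. Suppose that
\[
\tau\le\rho(y)/4,\qquad\max\Phi\le N\min\Phi,\qquad\omega\le1+\eps\ \text{ in }B,\qquad\omega(y)\ge1-\eps .
\]
Then there is $y'\in B$ with $\rho(y')\ge\rho(y)+c_0\tau$ and $\omega(y')\ge1-C_N\eps$. If $\eps=0$, then $\omega=1$ and $\Delta\rho=(n-1)/\rho$ in $B_{\tau/2}(y)$.
\end{lem}

\begin{proof}
Rescale so that $\tau=1$ and $\Phi(u(y))=1$. Then $\rho(y)/2\le\rho\le2\rho(y)$ in $B$, and $h=(n-1)/\rho$ is bounded. Up to \eqref{eq:small}, constants may depend on $N$.

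On $\{\nabla u\ne0\}$ put $\nu=-\nabla u/|\nabla u|$, $H=\Div\nu$ and $Y=\nabla_\nu\nu-H\nu$. The Bochner formula for vector fields \cite[Lemma 3.1]{HSW} extends by approximation to continuous $W^{1,2}$ fields. It gives, in distributions,
\begin{equation}\label{eq:bochner}
\Div Y=\mathrm{tr}\left((\nabla\nu)^2\right)-H^2+\Ric(\nu,\nu)\ge-\frac{n-2}{n-1}H^2 .
\end{equation}
Here we used that $\nabla\nu$ takes values in $\nu^\perp$ and is symmetric on $\nu^\perp$. Let
\[
\mathcal A=|\nabla u|^{-p}\Big(\nu\otimes\nu+\frac1{p-1}(\mathrm{id}-\nu\otimes\nu)\Big).
\]
Equation \eqref{eq:main} reads $\Div(|\nabla u|^{p-1}\nu)=f(u)$, and $\nabla_\nu\nu$ is the part of $\nabla\log|\nabla u|$ orthogonal to $\nu$. These facts and \eqref{eq:P1} give
\[
\mathcal A\Big(\frac{\nabla|\nabla u|^p}{p'}+f(u)\nabla u\Big)=Y,\qquad
\mathcal A\Big(\frac{\nabla\Phi(u)^p}{p'}+f(u)\nabla u\Big)=-h\omega^{1-p}\nu .
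\]
Let $Z=(\Phi(u)^p-|\nabla u|^p)/p'+C\eps$, with $C$ so large that $Z\ge\eps$. Subtracting the two identities eliminates $f$:
\[
V:=-Y-h\nu=\mathcal A\nabla Z+h(\omega^{1-p}-1)\nu .
\]
We have $\langle V,\nu\rangle=H-h$ and $\partial_\nu h=-(1+\kappa)\omega h^2/(n-1)$. Therefore \eqref{eq:bochner} yields
\[
\Div V\le\frac{h^2}{n-1}\big((1+\kappa)\omega-1\big)+\frac{n-3}{n-1}h\langle V,\nu\rangle+\frac{n-2}{n-1}\langle V,\nu\rangle^2 .
\]

Let $z_0=z_0(N)$ be small. On $\{Z\le z_0\}$ we have $\omega\ge1/2$, the tensor $\mathcal A$ is uniformly elliptic, and
\[
|V-\mathcal A\nabla Z|\le CZ,\qquad\Div V\le C\left(Z+|\nabla Z|+|\nabla Z|^2\right),
\]
with $C$ independent of $z_0$. Let $\zeta=\phi(Z)$, where $\phi(0)=0$ and $\phi'(z)=(1-z/z_0)_+^2$. Since $-\phi''\ge2\phi'/z_0$, for small $z_0$ we have in all of $B$
\[
\Div\left(\phi'(Z)V\right)\le C\phi'\left(Z+|\nabla Z|+|\nabla Z|^2\right)+\phi''\left(c|\nabla Z|^2-CZ^2\right)\le C(\zeta+|\nabla\zeta|).
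\]
Also $\phi'(Z)V=\mathcal A\nabla\zeta+\zeta\mathbf b$ with $\mathbf b$ bounded, if we redefine $\mathcal A=\mathrm{id}$ on $\{Z>z_0\}$. By (W2),
\begin{equation}\label{eq:small}
\fint_{B_{1/2}(y)}\zeta\le C\zeta(y)\le C\eps .
\end{equation}
If $\eps=0$, then $Z=0$ and $V=0$ in $B_{1/2}(y)$. Hence $\nabla\rho=\nu$ and $H=h$ there, which is the last claim.

Now let $G$ be given by Lemma \ref{lem:G}. In $B$, $|dG/dr|$ is comparable to $\rho(y)^{-\beta-1}$, with constants independent of $N$. By \eqref{eq:small}, after decreasing $\eps_0(N)$, we have $\omega\ge1/2$ on at least half of $B_{3/32}(y)$. Apply the first estimate of Lemma \ref{lem:harnack} to $G(u)-\inf_{B_{1/4}(y)}G(u)$ with $R=1/32$. It shows that $\rho\ge\rho(y)+3c_0$ at some point of $\overline B_{1/4}(y)$, where $c_0=c_0(n,p)$. On the ball of radius $c_0$ about that point, $\rho\ge\rho(y)+c_0$. By \eqref{eq:small}, this ball contains the required point $y'$.
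\end{proof}

\section{Gradient estimates}\label{sec:grad}

In this section we assume \eqref{H}, and we assume that a positive weak solution $u$ exists. In particular $I$ and $F$ are finite. The goal is the local estimate in Theorem \ref{thm:grad}, which we reach in three stages. The first is an exact comparison principle, proved by a continuity argument.

\begin{lem}\label{lem:slide}
Let $\Sigma\subset[0,m]\times[0,\infty)$ be compact, with $s=0$ whenever $(t,s)\in\Sigma$ and $t\in\{0,m\}$. Suppose that if the graph of a flat profile $\Phi$ on $(0,m]$ lies weakly above $\Sigma$ and meets it at some level, then it also meets it at a lower level. Then, over $(0,m)$, the set $\Sigma$ lies weakly below a regular profile with top $m$.
\end{lem}

\begin{proof}
For $a,s>0$ let $w_{a,s}$ be the radial solution on $r\ge a$ with $w(a)=m$ and $w'(a)=-s$. Call $(a,s)$ \emph{crossing} if $w_{a,s}$ reaches $0$ at a finite radius. In that case its profile extends to $[0,m]$, and $\Phi>0$ there by \eqref{eq:up}. The system for $(\E,r)$ is continuous in $t\in[0,m]$ and locally Lipschitz in the unknowns while $\Phi>0$. So the crossing pairs form an open set, on which $\Phi\in C([0,m])$ varies continuously.

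If $(a,s)$ is not crossing, its profile is entire, and Lemma \ref{lem:bounds} bounds $a$ in terms of $m$ and $F(m)$. Hence there is $A$ such that $(A,s)$ is crossing for every $s$. For large $s$, $w_{A,s}$ vanishes before the radius $2A$, so $\min\Phi\to\infty$ as $s\to\infty$ by \eqref{eq:up}.

Fix $a_0\in(0,A)$. For all small $s_0$, every pair $(a,s_0)$ with $a_0\le a\le A$ is crossing. Otherwise there are positive solutions $w_j=w_{a_j,s_j}$ with $s_j\to0$. They satisfy $m(a_j/r)^\beta\le w_j\le m$ and $|w_j'|\le\beta m/r$. A subsequence then converges to a solution of \eqref{eq:radial} with $r_0\ge a_0$, contrary to \eqref{H}.

Consider the connected set of crossing pairs
\[
\{(A,s):s\ge s_0\}\cup\{(a,s_0):a_0\le a\le A\}.
\]
The pairs whose graph lies strictly above $\Sigma$ form a nonempty open subset. This subset is also closed. Indeed, if a limit graph met $\Sigma$, the contact levels would form a compact subset of $(0,m)$ with no least element. So the graph for $(a_0,s_0)$ lies above $\Sigma$.

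Finally let $a_0\to0$ and $s_0\to0$ in
\[
r^{n-1}|w'|^{p-1}=a_0^{n-1}s_0^{p-1}+\int_{a_0}^r\tau^{n-1}f(w)\,d\tau .
\]
By Arzel\`a--Ascoli, a subsequence of the profiles converges on $(0,m)$ to a regular profile with top $m$.
\end{proof}

\begin{lem}\label{lem:cross}
Let $(\Phi,r)$ be an entire profile on $(0,t_1]$, and let $0<t'<t_1$.
\begin{enumerate}[(a)]
\item Let $(\hat\Phi,\hat r)$ be a profile on $[t',m)$ with $m>t_1$, $\hat\Phi(m-)=0$ and $\hat r(m-)>0$. If $\hat\Phi(t_1)\ge\Phi(t_1)$, then $\hat\Phi(t')\ge\Phi(t')$.
\item Let $\Omega$ be a bounded component of $\{u>t'\}$. If $u(x)=t_1$ and $|\nabla u(x)|\ge\Phi(t_1)$ for some $x\in\Omega$, then $|\nabla u|\ge\Phi(t')$ at some point of $\partial\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
We start with an observation. Suppose that a flat profile $(\Phi_0,r_0)$ lies weakly above a profile $(\Phi_1,r_1)$ and touches it at an interior level $\tau$. Then $\Phi_0=\Phi_1$ below $\tau$. Indeed, comparing right derivatives at $\tau$ gives $r_1(\tau+)\ge r_0(\tau)$. By \eqref{eq:P2}, $r_1\ge r_0$ below $\tau$. By \eqref{eq:energy}, the nonnegative function $\E_0-\E_1$ is then nondecreasing below $\tau$, and it vanishes at $\tau$.

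(a) Suppose that $\hat\Phi(t')<\Phi(t')$, and let $\tau$ be the least level above $t'$ where $\hat\Phi=\Phi$. Comparing left derivatives gives $\hat r(\tau-)\le r(\tau-)$. So $(\Phi,r)$ on $(0,\tau)$ and $(\hat\Phi,\hat r)$ on $[\tau,m)$ together form a profile. By the observation, Lemma \ref{lem:slide} applies to the closure of its graph. The conclusion contradicts \eqref{eq:tops}.

(b) Suppose not. Let $m=\max_{\overline\Omega}u=u(y)$, and note that $t_1<m$ because $\nabla u(x)\ne0$. Let $\Sigma$ be the union of the image of $\overline\Omega$ under $(u,|\nabla u|)$ and the closure of the graph of $\Phi$.

Let a flat profile touch $\Sigma$ from above. The contact cannot come from $\partial\Omega$, where $|\nabla u|<\Phi(t')$. If it comes from a point of $\Omega$, Lemma \ref{lem:prop} with $\eps=0$, on a small ball, gives a lower contact. A contact at $(t_1,\Phi(t_1))$ also comes from $x$. At the other points of the graph, the observation gives a lower contact.

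By Lemma \ref{lem:slide}, $\Sigma$ lies below a regular profile $\Phi_0$ with top $m$. The ball $\overline B_{r_y(t')}(y)$ lies in $\overline\Omega$. Lemmas \ref{lem:min} and \ref{lem:top} give a point of $\partial\Omega$ where $|\nabla u|\ge\Phi_0(t')\ge\Phi(t')$, a contradiction.
\end{proof}

The second stage is the construction of nondegenerate models.

\begin{prop}\label{prop:family}
There is $\gamma=\gamma(n,p)\in(0,1/4)$, and for each $\eta\in(0,\eta_0]$ there is $\sigma=\sigma(n,p,\eta)>0$, with the following property, after $C_0$ is enlarged. For each $t_0>0$ there are entire profiles $(\Phi_\lambda,r_\lambda)$ on $(0,\infty)$, $\lambda\ge C_0I(t_0)$, which are continuous in $(\lambda,t)$, have curvature at most $\eta$, and satisfy the following.
\begin{enumerate}[(i)]
\item $\Phi_\lambda(t')\ge\sigma\Phi_\lambda(t)$ for $t'\ge t$.
\item If $\kappa(t)>0$, then $\Phi_\lambda\le C\Phi_\lambda(t)$ on $(0,t]$. Moreover $\frac12\le\Phi_\lambda(t')/\Phi_\lambda(t)\le2$ for all $t'\ge t$ with $r_\lambda(t')\ge(1-\gamma)r_\lambda(t)$.
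\item $r_\lambda(t)\le C\lambda^{-1/p}t^{-1/\beta}$ and $\Phi_\lambda(t)\ge c\sigma\lambda^{1/p}t^{1+1/\beta}$ for all $t$. Also $r_\lambda(t_0)\ge c\lambda^{-1/p}t_0^{-1/\beta}$.
\end{enumerate}
The constants $c,C$ do not depend on $\eta$.
\end{prop}

\begin{proof}
\textbf{Step 1. Definition.} Put $b_0=4^p+1$ and $b=4p'b_0$. Fix a Lipschitz function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,b_0]$ and to $0$ on $[2b_0,\infty)$. On $(0,t_0/2]$ take the flat profile of Lemma \ref{lem:fast}. For $t>t_0/2$ solve \eqref{eq:P1} together with $r'=-(1+\kappa)/\Phi$, where
\[
\kappa=\eta\,\chi(Q),\qquad Q(t)=\Phi(t)^{-p}\Big(\sup_{(0,t]}\Phi^p+b\big[F\big(t+2\gamma r(t)\Phi(t)\big)-F(t)\big]\Big).
\]
The right-hand side is locally Lipschitz in the past values of $(\Phi,r)$, in the supremum norm. So there is a unique maximal positive solution, and it depends continuously on $\lambda$.

For large $C_0$ we have $F\le\E/2$ on $(0,t_0]$. This follows from $F\le t^{\bar p}I$, Lemma \ref{lem:fast}, and the monotonicity of $\E$. Hence
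\begin{equation}\label{eq:start}
\Phi(t)\le2\Phi(t')\quad\text{for }t\le t'\le t_0 .
\end{equation}

If $\kappa(t)>0$, then $Q(t)\le2b_0$, which gives the first part of (ii). For $t'$ as in (ii) and small $\gamma$, \eqref{eq:up} gives $\Phi\le2\Phi(t)$ on $[t,t']$. Thus $t'-t\le2\gamma r(t)\Phi(t)$, and so $F(t')-F(t)\le\Phi(t)^p/(2p')$. Since $\E$ increases, $\Phi(t')^p\ge\Phi(t)^p/2$. This proves (ii).

In Steps 2--4 we prove (i) on the interval of existence. If it fails, we shall construct a profile that violates Lemma \ref{lem:cross}(a).

\smallskip
\textbf{Step 2. An interval on which $\kappa=\eta$.} If (i) fails, then by \eqref{eq:start} there is a first level $t_3>t_0$ with $\Phi(t_3)=2\sigma\max_{[t_0,t_3]}\Phi$. Let the maximum be attained at $t_1$, and rescale so that $\Phi(t_1)=r(t_1)=1$. Then $\Phi\le2$ on $(0,t_3]$, $\Phi\ge2\sigma$ on $[t_1,t_3]$, and $t_1\ge1/\beta$.

Use the variable $x=\int_t^{t_1}d\tau/\Phi$, which increases as the level decreases. Note that $1\le dr/dx\le2$. There is $x_0=x_0(n,p)>0$ such that, for $0\le x\le x_0$,
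\begin{equation}\label{eq:window}
1\le r\le2,\qquad\tfrac12\le\Phi\le2,\qquad t>t_1/2\ge t_0/2 .
\end{equation}
By \eqref{eq:energy}, the monotone function $F=\E-\Phi^p/p'$ varies by at most $C$ on this interval. Divide the interval into $k=k(n,p)$ equal parts, so many that $F$ varies by at most $2^{-p}/b$ on one of them.

Fix $\gamma\le x_0/(32k)$. On the half of that part with larger $x$, the level $t+2\gamma r\Phi$ still belongs to the part. There $Q\le b_0$, and so $\kappa=\eta$.

Let $t_2\le t_1$ be the top level of this half, and measure $x$ from $t_2$ from now on. Then \eqref{eq:window} and $\kappa=\eta$ hold for $0\le x\le x_1=x_0/(2k)$. Also $\Phi\ge2\sigma$ on $[t_2,t_3]$.

\smallskip
\textbf{Step 3. Choice of a starting level.} For $m\in(t_2,t_3]$ and $t\in[t_2,m)$ put
\[
\vartheta=\Big(\frac{\Phi(m)}\Phi\Big)^p\Big(\frac{r(m)}r\Big)^{1/2},\qquad q(t)=\int_t^m\left((1-\vartheta)^{-1/p}-1\right)\frac{d\tau}\Phi .
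\]
Let $\eps\in(0,1/2)$. We claim that, if $\sigma$ is small in terms of $n,p,\eps$, then $m$ can be chosen so that
\begin{equation}\label{eq:claim}
\Phi(m)\le\eps,\qquad\text{and}\qquad\vartheta<1,\quad q\le Cr,\quad\Phi^pq\le C\eps r\quad\text{on }[t_2,m).
\end{equation}

For $y\ge1$ let $k_\Lambda(y)=y^{-1}\int_1^y\left((1-z^{-\Lambda})^{-1/p}-1\right)dz$. If $\vartheta\le(r(m)/r)^\Lambda$ on $[t,m)$, then $q(t)\le r\,k_\Lambda(r/r(m))$. The function $k_{1/2}$ is bounded and tends to $0$ at infinity, and $\sup k_\Lambda\to0$ as $\Lambda\to\infty$. Choose $K$ with $k_{1/2}\le\eps$ on $[K,\infty)$, and $\Lambda$ with $k_\Lambda\le\eps$.

Suppose first that $\Phi\le\eps$ at all levels in $[t_2,t_3]$ with $r\le Kr(t_3)$. Take $m=t_3$. Then $\vartheta\le(r(m)/r)^{1/2}$, and \eqref{eq:claim} follows.

Otherwise there is $t_4\in[t_2,t_3]$ with $r(t_4)\le Kr(t_3)$ and $\Phi(t_4)>\eps$. Let $m$ minimize $\Phi^pr^{-\Lambda}$ on $[t_4,t_3]$. Then $\Phi(m)^p\le K^\Lambda(2\sigma)^p\le\eps^p$, and $\vartheta\le(r(m)/r)^\Lambda$ on $[t_4,m)$. On $[t_2,t_4]$ put $y=r/r(t_4)$. There $\Phi\ge\max\{2\sigma,\eps y^{-\beta-1}\}$ by \eqref{eq:up}. Hence, for small $\sigma$,
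\[
\vartheta\le K^\Lambda\min\left\{y^{-1/2},\ \left(2\sigma y^{\beta+1}/\eps\right)^p\right\}\le\eps .
\]
So $q\le C\eps r$ on $[t_2,m)$, and \eqref{eq:claim} holds again.

\smallskip
\textbf{Step 4. The contradiction.} Let $\xi\le x_1$ be small. Extend $q$ below $t_2$ by $q=\frac\eta2(\xi^2-x)$ for $0<x\le\xi$, and put $\hat r=r+q$. Starting at the level $m$ with $D=-\Phi(m)^p/p'$, take any solution of
\[
\frac{dD}{dx}=(n-1)\Phi\Big(\frac{\Phi^{p-1}}r-\frac{\hat\Phi^{p-1}}{\hat r}\Big),\qquad\hat\Phi=\left(\Phi^p+p'D\right)_+^{1/p}.
\]
Where $\hat\Phi>0$, this says that $(\hat\Phi,\hat r)$ satisfies \eqref{eq:energy}.

Consider first the levels in $[t_2,m)$. Where $D<0$, Young's inequality gives
\[
\frac{dD}{dx}\ge\frac1r\min\left\{|D|,\ \frac{\Phi^p}{p'}\right\}.
\]
The function $D_0=-\vartheta\Phi^p/p'$ has the same initial value as $D$ and satisfies $dD_0/dx\le|D_0|/r$. Hence $D\ge D_0$, that is, $\hat\Phi\ge(1-\vartheta)^{1/p}\Phi>0$. By the definition of $q$, the pair $(\hat\Phi,\hat r)$ satisfies \eqref{eq:P2} on $[t_2,m)$.

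Further, $D$ can increase only where $\hat\Phi^{p-1}<(1+q/r)\Phi^{p-1}$. At such levels $D\le C\Phi^pq/r\le C\eps$. Altogether, $|D|\le C\eps$ and $q\le C\eps$ at $t_2$.

For $0<x\le\xi$, as long as $|D|$ is small, the equation has the form $dD/dx=A_1q-A_2D$ with $c\le A_1,A_2\le C$. Therefore
\[
|D|\le C(\eps+\eta\xi^2),\qquad D|_{x=\xi^2}\ge c\eta\xi^4-C\eps,\qquad D|_{x=\xi}\le C(\eps+\eta\xi^4)-c\eta\xi^2 .
\]
Fix $\xi=\xi(n,p)$ small, and then $\eps$ much smaller than $\eta\xi^4$. Then $\hat r$ jumps upward at $x=0$, and $d\hat r/dx=1+\eta/2\ge\Phi/\hat\Phi$ on $(0,\xi]$. So $(\hat\Phi,\hat r)$ is a profile, with $\hat\Phi(m-)=0$ and $\hat r(m-)>0$. It lies above $\Phi$ at $x=\xi^2$, and strictly below $\Phi$ at the lower level $x=\xi$. This contradicts Lemma \ref{lem:cross}(a) and proves (i).

\smallskip
\textbf{Step 5. Global existence and (iii).} Since $\kappa\le\beta$, \eqref{eq:flux} gives
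\[
(\log r\Phi)'\ge-\frac f{(p-1)\Phi^p},\qquad(\log r)'\ge-\frac2{r\Phi}.
\]
Together with (i) and $r\Phi\le\beta t$, this keeps $\Phi$ and $r$ between positive constants on each bounded interval $[t_0/2,T)$. So the profile exists on $(0,\infty)$.

On $[t_0/2,t_0]$ we have $\int f\Phi^{-p}\le C$. The same two inequalities then give $r(t_0)\ge c\,r(t_0/2)$, which is the lower bound for $r(t_0)$. The upper bound for $r$ follows from Lemma \ref{lem:fast} and the monotonicity of $tr^\beta$. Finally, \eqref{eq:P2} gives $\max_{[t/2,t]}\Phi\ge t/(2r(t/2))$, and (i) yields the lower bound for $\Phi$.
\end{proof}

The third stage is the localization.

\begin{theorem}\label{thm:grad}
There are constants $\eta\in(0,\eta_0]$ and $C_1$, depending only on $n$ and $p$, with the following property. Let $\Phi_\lambda$ be the profiles of Proposition \ref{prop:family} for this $\eta$ and any $t_0>0$. If $u\ge\delta>0$ on $\overline B_R(x_0)$ and
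\[
\lambda_0\ge\max\left\{C_0I(t_0),\ C_1\delta^{-p/\beta}R^{-p}\right\},
\]
then $|\nabla u(x_0)|<\Phi_{\lambda_0}(u(x_0))$.
\end{theorem}

\begin{proof}
Put $K=1/c_0$, $\theta=\theta_0(K)$ and $L=32/\theta$. We shall choose small constants $\eta,\eps,\eps_1,\eps_2$ in this order, and finally $C_1$. All of them depend only on $n$ and $p$.

Let $\Theta_\lambda=\min_{\lambda'\ge\lambda}\Phi_{\lambda'}$. By Proposition \ref{prop:family}(iii) the minimum is attained, and it is continuous in $(\lambda,t)$. It is nondecreasing in $\lambda$ and inherits (i) and the lower bound in (iii). Moreover $\Theta_\lambda^p/p'+F$ is nondecreasing in $t$.

Suppose that the conclusion fails. Then the compact set
\[
\Gamma=\left\{(x,\lambda)\in\overline B_R(x_0)\times[\lambda_0,\infty):\ |\nabla u(x)|\ge\Theta_\lambda(u(x))\right\}
\]
contains $(x_0,\lambda_0)$. Let $(x_1,\lambda_1)$ minimize on $\Gamma$ the continuous function
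\[
U(x,\lambda)=\int_\delta^\infty\frac{dt}{\Theta_\lambda}+\eps_1\int_\delta^{u(x)}\frac{dt}{\Theta_\lambda}+\eps_2\,d(x,x_0).
\]
Since $U$ is nonincreasing in $\lambda$, we may take $\lambda_1$ maximal for the given $x_1$. Write $(\Phi,r)=(\Phi_{\lambda_1},r_{\lambda_1})$, $t_1=u(x_1)$ and $\rho_1=r(t_1)$, and define $\rho$ and $\omega$ by this profile. Maximality gives
\[
|\nabla u(x_1)|=\Theta_{\lambda_1}(t_1)=\Phi(t_1).
\]
By (iii), both $U(x_0,\lambda_0)$ and $\rho_1$ are at most $C\sigma^{-1}C_1^{-1/p}R$. So for large $C_1$ the ball $B=B_{L\rho_1}(x_1)$ lies in $B_R(x_0)$.

\smallskip
\textbf{Step 1. We have $\omega\le1+\eps$ on $B\cap\{\rho\ge\rho_1/2\}$.} Suppose that this fails at $x'$, and let $t'=u(x')$. There is $\lambda'>\lambda_1$ with
\[
\Theta_{\lambda'}(t')=|\nabla u(x')|>(1+\eps)\Phi(t').
\]
Consider the levels $t\ge t'$ with $r(t)\ge(1-c\eps)r(t')$, where $c$ is small. On them $\Phi\le2\Phi(t')$ by \eqref{eq:up}, and \eqref{eq:energy} gives
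\[
\Theta_{\lambda'}(t)^p-\Phi(t)^p\ge\eps\Phi(t')^p-p'\big(\E(t)-\E(t')\big)\ge c\eps\Phi(t)^p .
\]
Since $\Theta_{\lambda_1}\le\Phi$, passing from $(x_1,\lambda_1)$ to $(x',\lambda')$ lowers the first term of $U$ by at least $c\eps^2\rho_1$.

By (i) and \eqref{eq:up}, the second term rises by at most
\[
\eps_1\frac{(t'-t_1)_+}{\sigma\Phi(t_1)}\le\frac{C\eps_1\rho_1}\sigma .
\]
The third term rises by at most $\eps_2L\rho_1$. For small $\eps_1$ and $\eps_2$ this contradicts minimality.

\smallskip
\textbf{Step 2. A superlevel component containing $x_1$ is bounded.} Put $y_0=x_1$. As long as $\rho(y_j)<2\rho_1/(\theta K)$, apply Lemma \ref{lem:prop} on
\[
B_j=B_{\tau_j}(y_j),\qquad\tau_j=\gamma\rho(y_j)/4,
\]
and call the resulting point $y_{j+1}$. Since $\rho(y_{j+1})\ge\rho(y_j)+c_0\tau_j$, there are at most $j_0=j_0(n,p)$ steps, and $d(x_1,y_j)\le K\rho(y_j)$. The balls $B_j$ lie in $B$. By Step 1 and continuity, on $B_j$ we have $\omega\le1+\eps$ and $|\rho-\rho(y_j)|\le\gamma\rho(y_j)/2$.

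We must check that the errors remain admissible. As long as $\kappa(u)$ vanishes on all the balls met so far, the profile is flat there. By (i) and \eqref{eq:up}, Lemma \ref{lem:prop} applies with $N_1=C/\sigma$.

Suppose instead that $\kappa(t_*)>0$ for some $t_*\in u(B_i)$. Then $(1-\gamma)r(t_*)\le\rho\le2Lr(t_*)$ on every $B_j$ with $j\ge i$. By (ii) and \eqref{eq:up}, the lemma applies on these balls with a constant $N_0=N_0(n,p)$ that does not depend on $\eta$.

So we first fix $\eta$ with $C_{N_0}^{j_0}\eta\le\eps_0(N_0)$. This determines $\sigma$ and $N_1$. We then fix $\eps$ with $C_{N_1}^{j_0}\eps\le\min\{\eta,\eps_0(N_1)\}$. With these choices every step is allowed.

Let $y_j$ be the last point, and put $R_1=K\rho(y_j)$. Then $2\rho_1\le\theta R_1\le4\rho_1$ and $8R_1\le L\rho_1$. Define $t_b$ by $r(t_b)=\theta R_1$. By Step 1 and Lemma \ref{lem:count}, the component $\Omega$ of $\{u>t_b\}$ containing $x_1$ lies in $B_{R_1/2}(x_1)$.

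\smallskip
\textbf{Step 3. Conclusion.} Lemma \ref{lem:cross}(b) gives $x'\in\partial\Omega$ with $|\nabla u(x')|\ge\Phi(t_b)$. Thus $(x',\lambda_1)\in\Gamma$, and
\[
U(x',\lambda_1)-U(x_1,\lambda_1)\le-\eps_1\int_{t_b}^{t_1}\frac{dt}\Phi+\eps_2L\rho_1\le\Big(\eps_2L-\frac{\eps_1}2\Big)\rho_1 .
\]
This is negative for small $\eps_2$, a contradiction.
\end{proof}

\section{Liouville theorems}\label{sec:liou}

The gradient estimate implies that every solution decays.

\begin{lem}\label{lem:decay}
Assume \eqref{H}. Then $u$ and $|\nabla u|$ tend to $0$ at infinity.
\end{lem}

\begin{proof}
Fix $o\in M$, and let $\underline u$ be the function of Lemma \ref{lem:min} with center $o$. For $R\ge1$ put
\[
t_0=\underline u(R),\qquad\delta=\underline u(100R),\qquad\lambda=C_2\delta^{-p/\beta}R^{-p}.
\]
Since $R^\beta\underline u(R)$ is nondecreasing, $t_0\le C\delta$, and $\lambda$ is bounded independently of $R$. If $C_2\ge C_1$ is large, then $\lambda\ge C_0I(t_0)$ by Lemma \ref{lem:bounds}. Theorem \ref{thm:grad} gives
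\[
|\nabla u|<\Phi_\lambda(u)\quad\text{in }B_{99R}(o).
\]

By Proposition \ref{prop:family}(iii), $r_\lambda(t_0)\ge9R/K$ with $K=K(n,p)$. Define $t_b>t_0$ by $r_\lambda(t_b)=9\theta_0(K)R$. Apply Lemma \ref{lem:count} with radius $9R$ at the points of $B_{8R}(o)\cap\{u>t_b\}$. It shows that every component of $\{u>t_b\}$ meeting $B_{8R}(o)$ lies in $B_{13R}(o)$.

We now pass to a flat profile. We have $I(t_b)\le C\lambda$ by Lemma \ref{lem:bounds}, and $\Phi_\lambda(t)\le Ct/R$ for $t\le t_b$. Hence there is $C_3$ such that, for $\Lambda\ge C_3\lambda$, the profile $\Psi_\Lambda$ of Lemma \ref{lem:fast} is defined on $(0,t_b]$ and satisfies $\Psi_\Lambda\ge\Phi_\lambda$ on $[\delta,t_b]$.

Continue $\Psi_\Lambda$ to higher levels as a flat profile. The corresponding radial solution cannot blow up at a positive radius, by Lemma \ref{lem:bounds}. Its derivative cannot vanish at a positive radius, by \eqref{H}. So its radius function takes every positive value. Applying Lemma \ref{lem:cross}(b) to the bounded components above, we obtain
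\begin{equation}\label{eq:flatbound}
|\nabla u|<\Psi_\Lambda(u)\quad\text{in }B_{8R}(o),\text{ wherever $\Psi_\Lambda(u)$ is defined.}
\end{equation}
Fix one large $\Lambda$ and let $R\to\infty$. This shows that $|\nabla u|\to0$ uniformly as $u\to0$.

Next take $\Lambda=C_3\lambda$. The radius of $\Psi_\Lambda$ at the level $t_0$ is at least $R/K'$, with $K'=K'(n,p)$. Fix $t\in(0,u(o)]$ and let $\ell=CtF(t)^{-1/p}$, with $C$ large. By Lemma \ref{lem:bounds}, the level at which $\Psi_\Lambda$ has radius $\ell$ is at most $t$.

For $R\ge10\ell$, use \eqref{eq:flatbound} and case (B) of Lemma \ref{lem:count} with $\theta=\ell/R$. Every $\ell$-separated subset of $\{u\ge t\}\cap B_{R/2}(o)$ then has at most $C(K')^n$ points. Neither $\ell$ nor this bound depends on $R$. Therefore $\{u\ge t\}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(a)]
By Lemma \ref{lem:decay}, $u$ attains its maximum $m$ at a point $x_0$, and the set
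\[
\Sigma=\{(u(x),|\nabla u(x)|):x\in M\}\cup\{(0,0)\}
\]
is compact. Lemma \ref{lem:prop} with $\eps=0$ shows that Lemma \ref{lem:slide} applies. So $|\nabla u|\le\Phi(u)$ on $\{u<m\}$, for the regular profile $(\Phi,r)$ of a radial solution $w$ with $w(0)=m$.

By Lemma \ref{lem:top}, $r_{x_0}=r$ and $\Phi_{x_0}=\Phi$ on $(0,m)$. In particular $w$ is positive on $[0,\infty)$. With $d=d(x_0,\cdot)$ we have $\rho\le d$. By Lemma \ref{lem:min} there is $y\in\{u<m\}$ with $\rho(y)=d(y)$ and $\omega(y)=1$.

Let $W$ be the component of $\{u<m\}$ containing $y$. By Lemma \ref{lem:prop}, the set $\{\omega=1\}$ is open and closed in $W$, and $\Delta\rho=(n-1)/\rho$ in $W$. Hence, weakly in $W$,
\[
\Delta(d-\rho)\le(n-1)\Big(\frac1d-\frac1\rho\Big)\le0 .
\]
The strong minimum principle gives $\rho=d$ in $W$. Since $\rho\to0$ at $\partial W$, we get $\partial W=\{x_0\}$, and so $W=M\setminus\{x_0\}$.

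Thus $u=w(d)$, and $\Delta d^2=2n$ weakly on $M$. It follows that $|B_R(x_0)|/R^n$ is constant. By the equality case of the Bishop--Gromov theorem, $M$ is isometric to $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(b)]
Let $w$ solve \eqref{eq:radial} with $r_0>0$, and put $m=w(r_0)$. For small $\eps>0$ let $v$ be a local radial solution with $v(0)=m+\eps$ and $v'(0)=0$; it exists by Schauder's theorem.

At the level $m$, $v$ is steeper than $w$. As in \eqref{eq:tops}, at the level $m-2\eps$ we have
\[
|v'|^p=\Big(\frac3n+o(1)\Big)p'f(m)\eps,\qquad|w'|^p=\big(2+o(1)\big)p'f(m)\eps .
\]
So $w$ is steeper there, and the slopes agree at an intermediate level. For small $\eps$ this gives radii $0<a_0<r_0<b_0$ with
\[
v(a_0)=w(b_0),\qquad v'(a_0)=w'(b_0)<0 .
\]
Since $a_0\ne b_0$, the equation gives $v''(a_0)\ne w''(b_0)$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $(a,k)$ near $(a_0,b_0-a_0)$ and small $\tau>0$, define $\psi$ by
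\[
\psi(x)=x\ \text{ on }[0,a],\qquad\frac\psi{\psi'}=x+k\chi\Big(\frac{x-a}\tau\Big).
\]
Then $(\psi/\psi')'\ge1$, so $\psi''\le0$ and $0<\psi'\le1$. Hence $dx^2+\psi^2g_{S^{n-1}}$ is a smooth complete metric of nonnegative sectional curvature. It is not flat, because $k>0$.

The radial equation for this metric is solved by $v(x)$ for $x\le a$, and by $w(x+k)$ for $x\ge a+\tau$. Let $\tilde v$ be the continuation of $v$ to $[a,a+\tau]$. It is unique and continuous in $(a,k)$, as one sees by taking the level as independent variable. Put
\[
T_\tau(a,k)=\big(w(a+\tau+k)-\tilde v(a+\tau),\ \ w'(a+\tau+k)-\tilde v'(a+\tau)\big).
\]
As $\tau\to0$, $T_\tau$ converges uniformly to the $C^1$ map
\[
T_0(a,k)=\big(w(a+k)-v(a),\ \ w'(a+k)-v'(a)\big).
\]
This map vanishes at $(a_0,b_0-a_0)$, where its Jacobian is $w'(b_0)\big(v''(a_0)-w''(b_0)\big)\ne0$. By degree theory, $T_\tau$ has a nearby zero for small $\tau$. For these parameters the pieces join to form a bounded positive $C^1$ weak solution.
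\end{proof}

The next proof uses the classical radial Pohozaev function; compare \cite{NS}.

\begin{proof}[Proof of Theorem \ref{thm:poh}]
By Theorem \ref{thm:rigid}(a), it suffices to determine all solutions $w$ of \eqref{eq:radial} with $r_0\ge0$. For such a solution, Lemma \ref{lem:bounds} gives $F<\infty$ and
\[
\E=|w'|^p/p'+F(w)\le C(w/r)^p .
\]
Let $P=r^n\E-\frac{n-p}pr^{n-1}w|w'|^{p-1}$. Differentiating in $r$, we find
\[
P'=\frac{n-p}pr^{n-1}\big(p^*F(w)-wf(w)\big),\qquad\left(\log\frac{\E}{w^{\bar p}}\right)'=\frac{\bar p\,|w'|}{r^nw\E}\,P .
\]
Thus $P$ is nondecreasing, $P\ge P(r_0)=r_0^nF(w(r_0))\ge0$, and $\E w^{-\bar p}$ is nondecreasing.

With constants depending on $w$, we get $w^{\bar p}\le C\E\le C(w/r)^p$, and hence $w\le Cr^{-\beta}$. It follows that $P\le r^n\E\le Cr^{-\beta}\to0$. Therefore $P\equiv0$.

In particular $r_0=0$, so \eqref{H} holds. Also $tf=p^*F$ on $(0,w(0)]$, so $f$ is a multiple of $t^{p_s}$ there. Finally $\E w^{-\bar p}$ is constant. The identity $P=0$ then says that $\big(w^{-p/(n-p)}\big)'$ is a positive multiple of $r^{1/(p-1)}$, which gives \eqref{eq:bubble}.
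\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pinch}]
Suppose not. By Theorem \ref{thm:liouville}, there are functions $f_j$ with $F_j/t^q\to1$ uniformly for which \eqref{eq:radial} has a solution. After rescaling, each solution has maximum $1$. Let $(\Phi_j,r_j)$ be its profile on $(0,1)$.

Since $\E_j\le F_j(1)$, we have $\Phi_j\le C$, and so $r_j(t)\ge c(1-t)$. Lemma \ref{lem:bounds} gives $r_j(t)\le Ct^{1-q/p}$. The identity $(\mu_j^{p'})'=-p'r_j^{(n-1)p'}f_j$ then bounds $\Phi_j$ from below on each compact subset of $(0,1)$, for large $j$.

So a subsequence of $(\E_j,r_j)$ converges locally uniformly. The limit gives an entire flat profile for $F=t^q$, with $\Phi^p\le p'(1-t^q)$. It corresponds to a solution of \eqref{eq:radial} with $f=qt^{q-1}$. The preceding proof excludes this.
\end{proof}

\appendix
\section{Two consequences of the weak Harnack inequality}\label{app}

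\begin{proof}[Proof of Lemma \ref{lem:harnack}]
By adding a small constant we may assume $\inf v>0$. Fix $a\in(0,p-1)$ with $(1+a)(p-1)<n/\beta$. Test with $v^{-a}\phi^p$, where $\phi$ is a cutoff between $B_{3R}$ and $B_{4R}$. Together with (W1), this gives
\[
\fint_{B_{3R}}v^{-1-a}|\nabla v|^p\le CR^{-p}\fint_{B_{4R}}v^{p-1-a}\le CR^{-p}\iota^{p-1-a}.
\]
By H\"older's inequality and (W1),
\[
\fint_{B_{3R}}|\nabla v|^{p-1}\le\Big(\fint_{B_{3R}}v^{-1-a}|\nabla v|^p\Big)^{1/p'}\Big(\fint_{B_{3R}}v^{(1+a)(p-1)}\Big)^{1/p}\le C\Big(\frac\iota R\Big)^{p-1}.
\]

Next let $v_s=\min\{v,s\}$. Test with $(s-v)_+\phi$, where $\phi$ is now a cutoff between $B_{2R}$ and $B_{3R}$. We obtain
\[
\fint_{B_{2R}}\left(R^p|\nabla v_s|^p+v_s^p\right)\le Cs\fint_{B_{3R}}\left(R^{p-1}|\nabla v|^{p-1}+v^{p-1}\right)\le Cs\,\iota^{p-1}.
\]
By the local Sobolev inequality (see \cite{SC} and \cite[Section 3]{HSW}), the left-hand side is at least $c\big(\fint_{B_R}v_s^{p^*}\big)^{p/p^*}$. Hence
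\[
s^p\Big(\frac{|\{v\ge s\}\cap B_R|}{|B_R|}\Big)^{\frac{n-p}n}\le Cs\,\iota^{p-1},
\]
which is the second estimate.
\end{proof}

\end{document}
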